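\documentclass[10pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Lper}{\Lambda_{\mathrm{per}}}

\begin{document}

\title{Return-time $L^q$-spectrum for balls\\ in uniformly hyperbolic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T$ be a mixing uniformly expanding or uniformly hyperbolic map, and let $\mu$ be the equilibrium state of a potential with the Bowen property. Let $\tau_r(x)$ be the first time the orbit of $x$ returns within distance $r$ of $x$, and set
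\[
\cR(q)=\lim_{r\to0}\frac{\log\int\tau_r^q\dd\mu}{\log(1/r)}\qquad(q\in\R).
\]
In any dimension, with upper limits in place of limits, we prove that
\[
\cR(q)=\max\{\cM(q),\Lambda\},
\]
where $\cM$ is the $L^q$-spectrum of $\mu$ and $\Lambda<0$ is the exponent of a sum over periodic orbits. For conformal repellers and for hyperbolic sets of surface diffeomorphisms, the limits exist and we express them through the topological pressure. This answers, for these systems, a question of Abadi, Amorim, Chazottes and Gallo, whose theorem is the case of the full shift. Their formula carries over to conformal repellers but is false on surfaces. There, $\Lambda$ solves a new variational problem, and it is the exponent of the heaviest ball only if two ergodic optimization problems have a common solution. We also obtain the full large deviation principle for $\log\tau_r/\log(1/r)$ in the conformal cases.
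\end{abstract}

\tableofcontents

\section{Introduction}

Let $T$ be a map of a compact metric space $(X,d)$ which preserves a probability measure $\mu$, and let
\[
\tau_r(x)=\inf\{k\ge1: d(T^kx,x)<r\}
\]
be the return time of $x$ to the open ball $B(x,r)$. Throughout the paper, $L=\log(1/r)$. We compare the \emph{return-time $L^q$-spectrum} with the $L^q$-spectrum of the measure:
\[
\cR(q)=\lim_{r\to0}\frac1L\log\int\tau_r^q\dd\mu,\qquad
\cM(q)=\lim_{r\to0}\frac1L\log\int\mu(B(x,r))^{-q}\dd\mu(x).
\]

On the full shift, balls are cylinders. For equilibrium states of potentials of summable variation, Abadi, Amorim, Chazottes and Gallo \cite{AACG} proved that
\begin{equation}\label{old}
\cR(q)=\max\{\cM(q),\gamma^+\},\quad\text{where}\quad
\gamma^+=\lim_{r\to0}\frac1L\log\sup_x\mu(B(x,r)).
\end{equation}
Cuneo and Raqu\'epas \cite{CR} extended \eqref{old} to a large class of decoupled measures on shift spaces, and proved a full large deviation principle. Both works concern cylinders. The corresponding question for Euclidean balls in uniformly hyperbolic systems is posed as an open problem in \cite{AACG}.

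This paper addresses that problem. For the equilibrium state of a potential $\varphi$ with the Bowen property and zero pressure, we show that
\begin{equation}\label{new}
\cR(q)=\max\{\cM(q),\Lambda\},\qquad
\Lambda=\lim_{r\to0}\frac1L\log\sup_{k\ge1}\sum_{T^kp=p}\e^{S_k\varphi(p)}\mu(B(p,r)),
\end{equation}
where $S_k\varphi$ is the Birkhoff sum. With upper limits, \eqref{new} holds for all mixing repellers and basic sets, in any dimension (Theorem \ref{th:gen}). For conformal systems, which include all hyperbolic basic sets of surface diffeomorphisms with H\"older derivative, the limits exist and we compute them (Theorem \ref{th:conf}). Without conformality we do not prove that the limits defining $\cM$ and $\Lambda$ exist, except for measures such as an invariant volume.

\paragraph{The plateau and the heaviest ball.}
For conformal repellers $\Lambda=\gamma^+$, so \eqref{old} remains true. For a surface diffeomorphism, a small ball constrains both a piece of the future and a piece of the past of its centre. An early return forces the two pieces to be read from one periodic word. As a result, $\Lambda=\gamma^+$ if and only if a single invariant measure maximizes both the unstable and the stable ratio of $\varphi$ to the Lyapunov exponent (Theorem \ref{th:plateau}). In general $\Lambda$ is a supremum of two-dimensional convex programs, indexed by the triangles of a triangulation of $\N^2$. Section \ref{sec:ex} gives an affine horseshoe for which $\Lambda$ differs from each of the three simpler candidates.

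\paragraph{Large deviations.}
For conformal repellers, Coutinho, Rousseau and Saussol \cite{CRS} obtained upper bounds on the probability that $L^{-1}\log\tau_r$ deviates from its typical value. We prove the full large deviation principle for conformal systems, expanding or hyperbolic (Theorem \ref{th:LD}). Away from the origin, the rate function has the form found for cylinders in \cite{CR}. At the origin it equals $-\Lambda$. On shift spaces, the hypotheses of \cite{CR} on the measure are weaker than ours; what we add is the geometry.

\paragraph{Return-time dimensions.}
The numbers $\cM(q)/q$ and $\cR(q)/q$ are the generalized dimension and the return-time dimension of index $1-q$. They were compared numerically in \cite{HLMV}, and Mantica \cite{Ma} proved inequalities between them for general ergodic systems. For hitting times with independent starting point and target, the spectrum was computed in \cite{CU} for cylinders, and in \cite{CFMVY} for balls under the assumption of an exponential law with a uniform error term. Formula \eqref{new} says exactly for which indices the two families of dimensions agree.

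\paragraph{Ideas of the proofs.}
As in \cite{AACG}, the two terms in \eqref{new} come from late and from early returns. We use no exponential approximation, because we need estimates for every ball and the boundary of a ball may carry much of its mass. Late returns are produced by the identity behind Kac's lemma (see \cite{HLV}), applied at a radius where the boundary layer is light. Controlling such layers is a familiar step in return-time statistics, see \cite{CC}.

For early returns we use the closing lemma, as in \cite{CRS}. We then insert or delete one period of a periodic orbit to obtain matching upper and lower bounds (Proposition \ref{prop:per}). For one-dimensional maps, an upper bound on early returns in terms of the heaviest ball appears in \cite[Lemma 5.4]{BT}. Our triangles are a two-sided version of the splitting of a periodic word into parts repeated $i$ and $i+1$ times, used for cylinders in \cite{AV,HV}.

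\paragraph{Plan of the paper.}
Section \ref{sec:set} describes the systems and the spectra. Section \ref{sec:res} contains the statements and two examples, and Section \ref{sec:proofs} the proofs. A standard estimate on the measure of balls is proved in the appendix.

\section{Setting and basic definitions}\label{sec:set}

\subsection{Hyperbolic systems and equilibrium states}

\paragraph{Systems and notation.}
We assume that $X$ is infinite and that $T:X\to X$ is topologically mixing and of one of the following types.
\begin{itemize}
\item[(E)] $X$ is a locally maximal repeller of a $C^1$ map of a Riemannian manifold, or a one-sided subshift of finite type with the distance $2^{-\inf\{k:x_k\ne y_k\}}$. We put $\TT=\N=\{0,1,\dots\}$.
\item[(H)] $X$ is a locally maximal hyperbolic set of a $C^1$ diffeomorphism of a Riemannian manifold. We put $\TT=\mathbb Z$.
\end{itemize}
For a finite interval $I\subset\TT$, let $S_If=\sum_{i\in I}f\circ T^i$ and $S_n=S_{[0,n)}$. Let $d_I(x,y)=\max_{i\in I}d(T^ix,T^iy)$, and let $B_I(x,\varepsilon)$ be the open ball for $d_I$. For a finite invariant measure $\xi$, we write $\xi(f)=\int f\dd\xi$ and $|\xi|=\xi(1)$, and we extend the entropy by $h(c\xi)=c\,h(\xi)$. The letter $\eta$ always denotes an invariant probability measure, and $P$ is the topological pressure.

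The radius $r$ is always small. Constants $C,c>0$ may change from line to line and may depend on $q$, but not on $r$, on times or on points. We write $A\asymp B$ for $C^{-1}\le A/B\le C$. A set is $r$-separated if its points are at mutual distance at least $r$. The map $T$ is Lipschitz, and for $\lambda\ge1$ an $r$-separated subset of a ball of radius $\lambda r$ has at most $C\lambda^{C}$ points.

We use the following classical facts, valid for a small $\varepsilon_0>0$; see \cite{Bo2,KH,Pi,PU}.
\begin{itemize}
\item \emph{Expansivity.} If $d(T^ix,T^iy)\le\varepsilon_0$ for all $i\in\TT$, then $x=y$.
\item \emph{Lipschitz shadowing.} There is $K\ge1$ such that, if $\delta$ is small and $(x_i)_{i\in\TT}\subset X$ satisfies $d(Tx_i,x_{i+1})\le\delta$ for all $i$, then some $y\in X$ satisfies $d(T^iy,x_i)\le K\delta$ for all $i$.
\item \emph{Coding.} There are a mixing two-sided subshift of finite type $(\Sigma,\theta)$ and a H\"older surjection $\pi:\Sigma\to X$ with $\pi\theta=T\pi$, such that $d(\pi\omega,\pi\omega')<\varepsilon_0$ if $\omega_0=\omega_0'$. It maps invariant measures onto invariant measures and preserves their entropy. In case (E) it depends only on $\omega_0^\infty$. In case (H) its fibres have bounded cardinality.
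\end{itemize}
Words and cylinders are always those allowed in $\Sigma$, and $\F_i^j$ is the $\sigma$-algebra generated by the coordinates $\omega_i^j$.

\paragraph{Equilibrium states.}
A continuous function $\psi$ has the \emph{Bowen property} if $|S_I\psi(x)-S_I\psi(y)|$ is bounded uniformly over all $I,x,y$ with $d_I(x,y)\le\varepsilon_0$. H\"older functions have it, and so do functions of summable variation on a shift. Such a $\psi$ has a unique equilibrium state $\mu_\psi=\pi_*\nu_\psi$, with $\nu_\psi$ invariant, and for each fixed $\varepsilon\le\varepsilon_0$ the Gibbs property holds \cite{Bo1,KH,Ru}:
\begin{equation}\label{gibbs}
\mu_\psi\big(B_I(\pi\omega,\varepsilon)\big)\asymp\nu_\psi([\omega_I])\asymp\exp\big(S_I\psi(\pi\omega)-|I|P(\psi)\big).
\end{equation}
We fix $\varphi$ with the Bowen property, subtract a constant so that $P(\varphi)=0$, and put $\mu=\mu_\varphi$, $\nu=\nu_\varphi$.

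Choose $g\ge1$ such that any two symbols can be joined in exactly $g$ steps. Summing \eqref{gibbs} over the connecting words gives $D\ge1$ such that
\begin{equation}\label{QI}
D^{-1}\nu(F)\nu(F')\le\nu(F\cap F')\le D\nu(F)\nu(F')
\quad\text{for }F\in\F_i^j,\ F'\in\F_{j+g}^{j'}.
\end{equation}
In particular the measure of cylinders decays exponentially, so $\eta(\varphi)<0$ for every $\eta$. The ball $B(x,r)$ contains the image of a cylinder of length at most $CL$, and lies in $B_{[0,n)}(x,\varepsilon_0)$ for some $n\ge cL$. Hence there are $0<a<b$ with
\begin{equation}\label{ab}
r^b\le\mu(B(x,r))\le r^a\qquad\text{for all }x\in X.
\end{equation}
By expansivity, a point $p\in\Fix T^k$ is determined by the word $\omega_0^{k-1}$ of any $\omega\in\pi^{-1}p$. So \eqref{gibbs} also gives
\begin{equation}\label{persum}
\sum_{p\in\Fix T^k}\e^{S_k\varphi(p)}\le C.
\end{equation}

\paragraph{Conformal systems.}
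We call the system \emph{conformal} if $DT$ is H\"older and if, at each point of $X$, its restrictions to the unstable and stable spaces are multiples of isometries. In case (E) the unstable space is the whole tangent space. We put
\[
u=\log\|DT|_{E^u}\|,\qquad s=-\log\|DT|_{E^s}\|.
\]
One-sided subshifts count as conformal, with $u=\log2$. Replacing the H\"older functions $u,s$ by long Birkhoff averages changes their Birkhoff sums by bounded amounts, so we may assume $u,s>0$.

Let $n_r(x)$ be the least $n$ with $S_{[0,n)}u(x)\ge L$. In case (H), let $m_r(x)$ be the least $m$ with $S_{[-m,0)}s(x)\ge L$; in case (E), let $m_r(x)=0$. Then
\begin{equation}\label{ball}
\mu(B(x,r))\asymp\exp\big(S_{[-m_r(x),\,n_r(x))}\varphi(x)\big).
\end{equation}
This is standard \cite{Pe}, and the appendix contains a proof. It implies that $\mu$ is doubling: $\mu(B(x,2r))\le C\mu(B(x,r))$.

\subsection{Periodic sums and $L^q$-spectra}

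Let
\begin{gather*}
G_q(r)=\int\mu(B(x,r))^{-q}\dd\mu(x),\\
Z_k(r)=\sum_{p\in\Fix T^k}\e^{S_k\varphi(p)}\mu(B(p,r)),\qquad Z(r)=\sup_{k\ge1}Z_k(r).
\end{gather*}
We denote by $\overline\cR(q)$, $\overline\cM(q)$ and $\overline\Lambda$ the upper limits, as $r\to0$, of $L^{-1}\log\int\tau_r^q\dd\mu$, $L^{-1}\log G_q(r)$ and $L^{-1}\log Z(r)$. We drop the bar when the limit exists. By \eqref{ab}, $\overline\cM$ is continuous and strictly increasing, and $\overline\cM(0)=0$.

\section{Main results}\label{sec:res}

\subsection{Two preparatory results}

For a conformal system and $f\in\{u,s\}$, define $\cM^f(q)$ and $\gamma^f$ by
\[
P\big((1-q)\varphi-\cM^f(q)f\big)=0,\qquad \gamma^f=\max_\eta\frac{\eta(\varphi)}{\eta(f)}.
\]
For H\"older potentials, the first proposition belongs to the classical multifractal formalism \cite{Pe,PW}.

\begin{prop}\label{prop:M}
For a conformal system, $\cM$ and $\gamma^+$ exist, and $\cM$ is convex and $C^1$. In case (E), $\cM=\cM^u$ and $\gamma^+=\gamma^u$. In case (H), $\cM=\cM^u+\cM^s$ and $\gamma^+=\gamma^u+\gamma^s$.
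\end{prop}

Now consider a conformal system of type (H). By a \emph{triangle} with corner $(i,j)\in\N^2$ we mean a set
\[
\Delta=\{(i+1,j),\ (i+\iota,j+\iota),\ (i,j+1)\},\qquad\iota\in\{0,1\}.
\]
The convex hulls of these sets tile the quadrant. For $v=(v_1,v_2)\in\N^2$ and $t=(t_1,t_2)\in\R^2$, let
\[
\psi_{v,t}=\varphi+v_1(\varphi-t_1u)+v_2(\varphi-t_2s),
\]
and define
\begin{equation}\label{LD}
\Lambda_\Delta=\inf\{t_1+t_2:\ P(\psi_{v,t})\le0\text{ for the three }v\in\Delta\}\in[-\infty,0).
\end{equation}
The point $t=(\gamma^u,\gamma^s)$ satisfies the constraints, so $\Lambda_\Delta\le\gamma^+$. For the first triangle $\Delta_0=\{(1,0),(0,0),(0,1)\}$ we have $\Lambda_{\Delta_0}=\cM(-1)$.

For a triple $\xi=(\xi_v)_{v\in\Delta}$ of finite invariant measures, put
\begin{gather*}
U_1(\xi)=\sum_vv_1\xi_v(u),\qquad U_2(\xi)=\sum_vv_2\xi_v(s),\\
\Phi(\xi)=\sum_v\big[h(\xi_v)+(1+v_1+v_2)\xi_v(\varphi)\big].
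\end{gather*}
We call $\xi$ \emph{admissible} if $U_1(\xi)=U_2(\xi)=1$.

\begin{prop}\label{prop:dual}
We have $\Lambda_\Delta=\max\{\Phi(\xi):\xi\text{ admissible}\}$, with $\max\emptyset=-\infty$. Moreover, as the corner of $\Delta$ tends to infinity,
\[
\limsup_{\Delta\to\infty}\Lambda_\Delta=\Lper:=\max_\eta\left(\frac{\eta(\varphi)}{\eta(u)}+\frac{\eta(\varphi)}{\eta(s)}\right).
\]
\end{prop}

\subsection{Main results}

The first theorem needs no conformality.

\begin{theo}[Return-time spectrum for balls]\label{th:gen}
Let $T$ be of type (E) or (H). For each $q\in\R$ there is $C$ such that, for all small $r$,
\begin{align}
L^{-C}G_q(4L^3r)&\le\int\tau_r^q\dd\mu\le L^CG_q(r/2)&&\text{if }q\ge0,\label{pos}\\
L^{-C}(G_q+Z)(r/C)&\le\int\tau_r^q\dd\mu\le L^C(G_q+Z)(Cr)&&\text{if }q<0.\label{neg}
\end{align}
The equation $\overline\cM(q^*)=\overline\Lambda$ has a unique solution, it lies in $[-1,0)$, and
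\[
\overline\cR(q)=\begin{cases}\overline\cM(q)&\text{for }q\ge q^*,\\ \overline\Lambda&\text{for }q<q^*.\end{cases}
\]
If the limits $\cM(q)$ and $\Lambda$ exist, so does $\cR(q)$. If $\mu(B(x,r))\asymp r^\delta$, then $\cR(q)=\delta\max\{q,-1\}$.
\end{theo}

The last statement applies, in any dimension, to mixing $C^2$ Anosov diffeomorphisms preserving a smooth volume.

\begin{theo}[Conformal systems]\label{th:conf}
For a conformal system, $\Lambda$ and $\cR$ exist, and $\cR=\max\{\cM,\Lambda\}$. In case (E),
\[
\cR(q)=\max\Big\{\cM^u(q),\ \max_\eta\frac{\eta(\varphi)}{\eta(u)}\Big\}.
\]
In case (H),
\[
\cR(q)=\max\Big\{\cM^u(q)+\cM^s(q),\ \sup_\Delta\Lambda_\Delta\Big\}.
\]
In each case the second term is $\Lambda$.
\end{theo}

For the full shift, $u=\log2$, and we recover the main theorem of \cite{AACG} up to the factor $\log 2$ coming from the normalization.

\begin{theo}[Position of the plateau]\label{th:plateau}
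Consider a conformal system.
\begin{itemize}
\item[(i)] In case (E), $q^*=-1$ if and only if $\mu(B(x,r))\asymp r^\delta$ for some $\delta$.
\item[(ii)] In case (H), $\max\{\cM(-1),\Lper\}\le\Lambda\le\gamma^+$. Moreover, $\Lambda=\gamma^+$ if and only if some invariant probability measure maximizes both $\eta(\varphi)/\eta(u)$ and $\eta(\varphi)/\eta(s)$.
\end{itemize}
\end{theo}

\begin{remark}
For the SRB measure of a hyperbolic attractor on a surface, we may take $\varphi=-u$, and every $\eta$ maximizes the first ratio. Hence $\Lambda=-1-\min_\eta\eta(u)/\eta(s)$.
\end{remark}

\subsection{Large deviation asymptotics}

For a conformal system, define
\[
J(\alpha)=\begin{cases}+\infty&\text{for }\alpha<0,\\ -\Lambda&\text{for }\alpha=0,\\ \sup_{q\ge-1}\{q\alpha-\cM(q)\}&\text{for }\alpha>0.\end{cases}
\]
Since $J(0^+)=-\cM(-1)$, the function $J$ is lower semicontinuous, and it is convex if and only if $q^*=-1$.

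\begin{theo}\label{th:LD}
For a conformal system, $L^{-1}\log\tau_r$ satisfies the large deviation principle with rate function $J$. That is, for every Borel set $A\subset\R$, the lower and upper limits of
\[
\frac1L\log\mu\Big(\frac{\log\tau_r}{L}\in A\Big)
\]
lie between $-\inf_{\operatorname{int}A}J$ and $-\inf_{\overline A}J$.
\end{theo}

\subsection{Two explicit examples}\label{sec:ex}

We take piecewise affine Smale horseshoes with their measure of maximal entropy. The functions $u,s$ then depend only on the current symbol. The exponents above do not depend on the base of the logarithm, so we take the number of symbols as the base. Then $\varphi=-1$.

\paragraph{A plateau given by an intermediate triangle.}
Take three symbols, with $u=(2,2,1)$ and $s=(1,1,101)$. The two ratios have no common maximizer, so $\Lambda<\gamma^+=-\frac12-\frac1{101}$. If $y$ denotes the frequency of the third symbol, we find
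\begin{gather*}
\Lper=-\min_{0\le y\le1}\Big(\frac1{2-y}+\frac1{1+100y}\Big)=-\frac{121}{201}<-0.6,\\
\cM(-1)<\cM^u(-1)=-\log_3\frac{\sqrt{73}-1}{4}<-0.577.
\end{gather*}
Now let $\Delta=\{(6,0),(5,0),(5,1)\}$. Let $\xi_{(6,0)}$ be $\frac8{101}$ times the uniform Bernoulli measure on the first two symbols. Let $\xi_{(5,1)}$ be $\frac1{101}$ times the Dirac mass at the fixed point of the third symbol, and let $\xi_{(5,0)}=0$. This triple is admissible, and
\[
\Phi(\xi)=\frac{8\log_32-63}{101}>-0.574.
\]
Therefore
\[
\max\{\cM(-1),\Lper\}<\Lambda<\gamma^+.
\]
In particular, \eqref{old} is false for this horseshoe.

\paragraph{A multifractal measure with $q^*=-1$.}
Take two symbols, with $u=3+\chi$ and $s=3-\chi$, where $\chi=(1,-1)$. Here $\cM^u=\cM^s$ is strictly convex. We show that nevertheless $\Lambda=\cM(-1)$, in contrast with Theorem \ref{th:plateau}(i).

Put $\delta=-\cM^u(-1)$. Then $2^{2\delta}+2^{4\delta}=4$, so $\delta>0$ and $\kappa:=1-3\delta>0$. We have $\varphi+\delta u=-\kappa+\delta\chi$ and $\varphi+\delta s=-\kappa-\delta\chi$. As $P(2\varphi+\delta u)=P(2\varphi+\delta s)=0$, every finite invariant measure $\zeta$ satisfies
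\[
h(\zeta)+\zeta(\varphi)\le\kappa|\zeta|-\delta|\zeta(\chi)|.
\]
Let $\xi$ be admissible for a triangle $\Delta\neq\Delta_0$, so that $v_1+v_2\ge1$ on $\Delta$. Let $x_1,x_2,x_3$ be the values of $\xi_v(\chi)$ at $(i+1,j)$, $(i+\iota,j+\iota)$, $(i,j+1)$, and let $x=x_1+x_2+x_3$. Then
\begin{align*}
\Phi(\xi)+2\delta&=\sum_v\big[h(\xi_v)+\xi_v(\varphi)-\kappa(v_1+v_2)|\xi_v|+\delta(v_1-v_2)\xi_v(\chi)\big]\\
&\le\delta\big[(i-j)x+x_1-x_3-|x_1|-|x_2|-|x_3|\big].
\end{align*}
It suffices to show that $(i-j)x\le|x_2|$. This is clear if $i=j$, and by symmetry we may assume $i>j$. Then $v_1\ge v_2$ on $\Delta$, and
\[
0=U_1-U_2=3\sum_v(v_1-v_2)|\xi_v|+(i+j+1)x+(2\iota-1)x_2
\]
gives $(i+j+1)x\le|x_2|$, which is enough. Thus $\Lambda=-2\delta=\cM(-1)$.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Proposition \ref{prop:M}}

We treat case (H). In case (E), omit everything that concerns the past. Let $\cW^u$ be the set of words $\omega_0^{n_r(\pi\omega)-1}$ and $\cW^s$ the set of words $\omega_{-m_r(\pi\omega)}^{-1}$, for $\omega\in\Sigma$. These words have length at most $CL$.

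Let $\nu^u$ be the measure $\nu_\psi$ for $\psi=(1-q)\varphi-\cM^u(q)u$. For $w\in\cW^u$ we have $S_{|w|}u\circ\pi=L+O(1)$ on $[w]$, so \eqref{gibbs} gives $\nu([w])^{1-q}\asymp\e^{\cM^u(q)L}\nu^u([w])$. The cylinders $[w]$ cover $\Sigma$ with multiplicity at most $CL$. Hence
\[
\sum_{w\in\cW^u}\nu([w])^{1-q}=\e^{\cM^u(q)L+O(\log L)},
\]
and likewise for $\cW^s$.

For $(w',w)\in\cW^s\times\cW^u$, consider the set of sequences in which $w'$ ends at $-g$ and $w$ starts at $0$. These sets cover $\Sigma$ with multiplicity at most $CL^2$. By \eqref{QI} such a set has measure $\asymp\nu([w'])\nu([w])$, and by \eqref{ball} we have $\mu(B(\pi\omega,r))\asymp\nu([w'])\nu([w])$ on it. Therefore $\cM=\cM^u+\cM^s$.

This function is a limit of convex functions. The convex function $(q,t)\mapsto P((1-q)\varphi-tu)$ is $C^1$ because the equilibrium states are unique, and its $t$-derivative is negative. So $\cM^u$ is $C^1$ by the implicit function theorem, and so is $\cM^s$.

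For continuous $f$, one has $n^{-1}\max S_nf\to\max_\eta\eta(f)$ \cite[Proposition 2.1]{Je}. Apply this to $\varphi-\gamma^uu$ and $\varphi-\gamma^ss$. By \eqref{ball}, $\sup_x\mu(B(x,r))\le\e^{(\gamma^u+\gamma^s)L+o(L)}$. Conversely, periodic measures are dense among invariant ones \cite{Sig}. Take $\omega$ whose future and past eventually follow periodic orbits that nearly realize $\gamma^u$ and $\gamma^s$, and apply \eqref{ball} at $\pi\omega$. \qed

\subsection{Proof of Proposition \ref{prop:dual}}

The vertex $(0,0)$ imposes no constraint in \eqref{LD}. It contributes nothing to $U_1,U_2$ and a nonpositive term to $\Phi$, so we may discard it. The set $\mathcal K=\{\xi:U_1+U_2=2\}$ is then convex and weakly compact. On it, $\Phi$ is affine, and upper semicontinuous by expansivity. The minimax theorem \cite{Sion} gives
\[
\max_{\xi\text{ admissible}}\Phi
=\max_{\mathcal K}\inf_{\beta\in\R}\big[\Phi-\beta(U_1-U_2)\big]
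=\inf_{\beta\in\R}\max_{\mathcal K}\big[\Phi-\beta(U_1-U_2)\big].
\]
For $\beta,\lambda\in\R$, let $t=(\lambda/2+\beta,\lambda/2-\beta)$. By homogeneity, the last maximum is at most $\lambda$ if and only if
\[
\Phi-t_1U_1-t_2U_2=\sum_v\big[h(\xi_v)+\xi_v(\psi_{v,t})\big]\le0\quad\text{for all }\xi.
\]
By the variational principle, this means that $P(\psi_{v,t})\le0$ for all $v\in\Delta$. The first claim follows.

Let $\xi$ be admissible for a triangle with corner $(i,j)\ne(0,0)$, and put $\zeta=\sum_v\xi_v$. Then $|\zeta|\le C/(i+j)$. Up to errors $O(|\zeta|)$, we have $i\zeta(u)=1$, $j\zeta(s)=1$ and $\Phi(\xi)=(i+j)\zeta(\varphi)$. Hence $\Lambda_\Delta\le\Lper+C/(i+j)$.

Conversely, fix $\eta$ and a large $\kappa$. Write $\kappa\,(1/\eta(u),1/\eta(s))=\sum_vc_vv$ as a convex combination of the vertices of a triangle. The triple $\xi_v=c_v\eta/\kappa$ is admissible, and
\[
\Phi(\xi)=\frac{h(\eta)+\eta(\varphi)}\kappa+\frac{\eta(\varphi)}{\eta(u)}+\frac{\eta(\varphi)}{\eta(s)}.
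\]
Let $\kappa\to\infty$. \qed

\subsection{Auxiliary results on return times}

Conformality is not assumed here. Let $N\ge1$ be the least integer such that $d(\pi\omega,\pi\omega')<r/4$ whenever $\omega$ and $\omega'$ agree on $[-N,N]$. Put $\ell=\ell(r)=2N+g$. Then $\ell\le CL$, and $\ell$ is nonincreasing in $r$. Let
\[
E_k(r)=\{x:d(T^kx,x)<r\},\qquad Q(r)=\sup_{k\ge1}\mu(E_k(r)).
\]

For a ball $B$, let $B^\sharp$ be the union of the cylinders on $[-N,N]$ whose image meets $B$. Then $\pi^{-1}B\subset B^\sharp$, and $\pi B^\sharp$ lies within distance $r/4$ of $B$. Iterating the lower bound in \eqref{QI}, we get, for integers $t,j\ge0$ and $F\in\F_{-N}^{t+N}$,
\begin{equation}\label{avoid}
\nu\big(\omega\in F:\ \theta^{t+i\ell}\omega\notin B^\sharp\text{ for }1\le i\le j\big)\le\nu(F)\,\e^{-j\mu(B)/D}.
\end{equation}

\subsubsection{Returns after the mixing time}

\begin{lemma}\label{lem:mix}
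If $F$ is a cylinder on $[-N,t+N]$ and $z\in\pi F$, then
\begin{equation}\label{cond}
\nu\big(F\cap\{\tau_r\circ\pi>t+j\ell\}\big)\le\nu(F)\,\e^{-j\mu(B(z,r/2))/D}.
\end{equation}
Moreover, for $j\ge0$, $t\ge1$ and $k\ge\ell$,
\begin{gather}
\mu(\tau_r>j\ell)\le\int\e^{-j\mu(B(x,r/2))/D}\dd\mu(x),\label{tail}\\
\mu(\ell\le\tau_r\le t)\le\int\min\{1,Dt\,\mu(B(x,2r))\}\dd\mu(x),\label{head}\\
D^{-1}G_{-1}(r/2)\le\mu(E_k(r))\le D\,G_{-1}(2r).\label{Ek}
\end{gather}
\end{lemma}

\begin{proof}
For $x\in\pi F$ we have $d(x,z)<r/4$. Therefore
\[
B(z,r/2)^\sharp\subset\pi^{-1}B(x,r)\subset B(z,5r/4)^\sharp\subset\pi^{-1}B(z,2r).
\]
The first inclusion and \eqref{avoid} give \eqref{cond}. If $F$ is a cylinder on $[-N,N]$ and $k\ge\ell$, the inclusions and \eqref{QI} give
\[
D^{-1}\nu(F)\mu(B(z,r/2))\le\nu\big(F\cap\pi^{-1}E_k(r)\big)\le D\nu(F)\mu(B(z,2r)).
\]
Summing the upper bound over $\ell\le k\le t$, we get
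\[
\nu\big(F\cap\{\ell\le\tau_r\circ\pi\le t\}\big)\le\nu(F)\min\{1,Dt\,\mu(B(z,2r))\}.
\]
All these bounds hold for every $z\in\pi F$. Average them over $z=\pi\omega$, with $\omega$ distributed as $\nu(\cdot\,|F)$, and sum over the cylinders $F$ on $[-N,N]$.
\end{proof}

\subsubsection{Late returns near every point}

\begin{lemma}\label{lem:late}
For small $r$ and every $z\in X$, there is $\rho\in[r,L^3r]$ such that $B=B(z,\rho)$ satisfies
\[
\mu\Big(B\cap\Big\{\tau_r>\frac1{2\mu(B)}\Big\}\Big)\ge\frac{\mu(B)}{40D\ell}.
\]
\end{lemma}

\begin{proof}
Let $\delta=1/(40D\ell)$. There is an integer $1\le j\le L^3-1$ such that $B'=B(z,jr)$ and $B=B(z,(j+1)r)$ satisfy $\mu(B')\ge(1-\delta)\mu(B)$. Otherwise $\mu(B(z,r))\le(1-\delta)^{L^3-2}\le\e^{-cL^2}$, which contradicts \eqref{ab}.

Put $\beta=\mu(B)$ and $\sigma(x)=\inf\{k\ge1:T^kx\in B\}$. Since $\{\sigma>k\}=T^{-1}(B^c\cap\{\sigma\ge k\})$, invariance gives
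\[
a_k:=\mu(\sigma=k)=\mu(B\cap\{\sigma\ge k\}).
\]
So $(a_k)$ is nonincreasing and bounded by $\beta$. With $k_0=\lfloor1/(2\beta)\rfloor$, this gives $\mu(\sigma\le k_0)\le1/2$.

Next, $\pi B'^\sharp\subset B$ and $\mu(B')\ge\beta/2$. Take $i=\lceil4D/\beta\rceil\le5D/\beta$. By \eqref{avoid} with $F=\Sigma$, we have $\mu(\sigma>i\ell)\le\e^{-2}<1/4$. Hence $\sum_{k_0<k\le i\ell}a_k\ge1/4$, and by monotonicity
\[
\mu(B\cap\{\sigma>k_0\})=a_{k_0+1}\ge\frac1{4i\ell}\ge2\delta\beta.
\]
Removing $B\setminus B'$ costs at most $\delta\beta$. For $x\in B'$ we have $B(x,r)\subset B$, so $\tau_r(x)\ge\sigma(x)$. Finally, $\sigma>k_0$ implies $\sigma>1/(2\beta)$.
\end{proof}

\subsubsection{Returns at a prescribed time}

The next estimate is uniform in $k$. Its proof is in Section \ref{sec:per}.

\begin{prop}\label{prop:per}
There is $C$ such that, for all small $r$ and all $k\ge1$,
\[
C^{-1}Z_k(r/C)\le\mu(E_k(r))\le C\,Z_k(Cr).
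\]
In particular, $C^{-1}Z(r/C)\le Q(r)\le CZ(Cr)$.
\end{prop}

\subsection{Proof of Theorem \ref{th:gen} for $q\ge0$}

Let $x$ have law $\mu$, and let $Y$ be an independent exponential variable of mean one. By \eqref{tail}, $\tau_r$ is stochastically dominated by
\[
\ell\Big(1+\frac{DY}{\mu(B(x,r/2))}\Big)\le\frac{\ell\,(1+DY)}{\mu(B(x,r/2))}.
\]
Therefore
\begin{equation}\label{dom}
\begin{aligned}
\int\tau_r^q\dd\mu&\le C\ell^qG_q(r/2)&&\text{if }q\ge0,\\
\int\tau_r^q\dd\mu&\ge c\,\ell^qG_q(r/2)&&\text{if }q<0.
\end{aligned}
\end{equation}
This gives the upper bound in \eqref{pos}.

For the lower bound, let $B_z$ be the ball given by Lemma \ref{lem:late}, so that
\[
\int_{B_z}\tau_r^q\dd\mu\ge cL^{-1}\mu(B_z)^{1-q}.
\]
We also use a covering bound. If $\cS$ is a maximal $\rho$-separated subset of $X$, the balls $B(z,\rho)$, $z\in\cS$, cover $X$, and $B(x,2\rho)\supset B(z,\rho)$ for $x\in B(z,\rho)$. Hence
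\begin{equation}\label{cover}
G_q(2\rho)\le\sum_{z\in\cS}\mu(B(z,\rho))^{1-q}.
\end{equation}

If $q\ge1$, take $\rho=2L^3r$. The balls $B_z$, $z\in\cS$, are disjoint, and $\mu(B_z)^{1-q}\ge\mu(B(z,\rho))^{1-q}$. By \eqref{cover}, $\int\tau_r^q\dd\mu\ge cL^{-1}G_q(4L^3r)$.

If $0\le q<1$, take $\rho=r$. Each point lies in at most $L^C$ of the balls $B_z$, and again $\mu(B_z)^{1-q}\ge\mu(B(z,\rho))^{1-q}$. Thus $\int\tau_r^q\dd\mu\ge L^{-C}G_q(2r)\ge L^{-C}G_q(4L^3r)$. This proves \eqref{pos}.

\subsection{Proof of Theorem \ref{th:gen} for $q<0$}

\paragraph{Upper bound.}
Suppose first that $-1\le q<0$. For $0<\beta\le1$ and $1\le t\le1/\beta$, we have $t^q\beta\le\beta^{-q}/t$. Hence
\[
\int_1^\infty t^{q-1}\min\{1,Dt\beta\}\dd t\le\beta^{-q}\Big(D\log\frac1\beta+\frac1{|q|}\Big).
\]
With \eqref{head} and \eqref{ab}, this gives
\begin{equation}\label{late}
\int_{\{\tau_r\ge\ell\}}\tau_r^q\dd\mu=|q|\int_1^\infty t^{q-1}\mu(\ell\le\tau_r\le t)\dd t\le CL\,G_q(2r).
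\end{equation}
If $q<-1$, then $\tau_r^q\le\tau_r^{-1}$, so the left side is at most $CL\,G_{-1}(2r)$. By \eqref{Ek} at radius $4r$,
\begin{equation}\label{GQ}
G_{-1}(2r)\le D\,Q(4r).
\end{equation}
Since $\mu(\tau_r<\ell)\le\ell Q(r)$, we obtain for every $q<0$
\[
\int\tau_r^q\dd\mu\le CL\big(G_q(2r)+Q(4r)\big).
\]

\paragraph{Lower bound.}
Let $\ell'=\ell(r/4)\ge\ell$. If $k\le\ell'$, then $E_k(r/4)\subset\{\tau_r\le\ell'\}$. If $k>\ell'$, then \eqref{Ek} at the radii $r/4$ and $r$ gives
\[
\mu(E_k(r/4))\le DG_{-1}(r/2)\le D^2\mu(E_{\ell'}(r)).
\]
In both cases we conclude that
\begin{equation}\label{early}
\mu(\tau_r\le\ell')\ge D^{-2}Q(r/4).
\end{equation}
Together with \eqref{dom}, this yields $\int\tau_r^q\dd\mu\ge L^{-C}(G_q(r/2)+Q(r/4))$. For $q<0$, the functions $G_q$ and $Z$ are nondecreasing in $r$. So \eqref{neg} follows from Proposition \ref{prop:per}.

\paragraph{Conclusion.}
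By \eqref{GQ}, Proposition \ref{prop:per} and \eqref{persum},
\begin{equation}\label{sandwich}
C^{-1}G_{-1}(r/C)\le Z(r)\le C\sup_x\mu(B(x,r)).
\end{equation}
Hence $\overline\cM(-1)\le\overline\Lambda\le-a<0$, which gives the existence, uniqueness and location of $q^*$. The maps $r\mapsto Cr$ and $r\mapsto4L^3r$ are homeomorphisms near $0$ that change $L$ by $o(L)$. They therefore do not affect upper or lower exponents. The statements on $\overline\cR$ and $\cR$ now follow from \eqref{pos} and \eqref{neg}. If $\mu(B(x,r))\asymp r^\delta$, then $\cM(q)=q\delta$, and \eqref{sandwich} gives $\Lambda=-\delta$. \qed

\subsection{Proofs of Theorems \ref{th:conf} and \ref{th:plateau}}

By Theorem \ref{th:gen} and Proposition \ref{prop:M}, Theorem \ref{th:conf} will follow once we compute $\Lambda$.

\subsubsection{The expanding case}

By \eqref{sandwich}, $\overline\Lambda\le\gamma^u$. Let $p\in\Fix T^k$ be fixed, and let $\eta$ be the measure on its orbit. Then $Z(r)\ge\e^{S_k\varphi(p)}\mu(B(p,r))$, and \eqref{ball} gives $L^{-1}\log\mu(B(p,r))\to\eta(\varphi)/\eta(u)$. Periodic measures are dense, so $\Lambda=\gamma^u$.

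Suppose that $q^*=-1$, that is, $P(2\varphi-\gamma^uu)=0$. The equilibrium state $\eta$ of this potential satisfies
\[
[h(\eta)+\eta(\varphi)]+\eta(\varphi-\gamma^uu)=0.
\]
Both terms are nonpositive, so the first vanishes and $\eta=\mu$. Comparing \eqref{gibbs} for the two potentials shows that $S_n(\varphi-\gamma^uu)$ is uniformly bounded. By \eqref{ball}, $\mu(B(x,r))\asymp r^{-\gamma^u}$. The converse is contained in Theorem \ref{th:gen}. This proves Theorem \ref{th:plateau}(i).

\subsubsection{The hyperbolic case: upper bound}

Let $\Lambda^*=\sup_\Delta\Lambda_\Delta$. By Proposition \ref{prop:dual}, $\Lambda^*\ge\Lper$. Fix $\varepsilon>0$ and a large integer $\kappa$. For $p\in\Fix T^k$, write
\[
n:=n_r(p)=ik+n',\qquad m:=m_r(p)=jk+m',\qquad0\le n',m'<k.
\]
Recall that $n,m\le CL$. We split $Z_k(r)$ according to the size of $i+j$.

\paragraph{Points with $i+j\ge\kappa$.}
Here $k\le CL/\kappa$. If $\eta$ is the measure on the orbit of $p$, then $n\eta(u)=L+O(k)$ and $m\eta(s)=L+O(k)$. Hence
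\[
S_{[-m,n)}\varphi(p)=(n+m)\eta(\varphi)+O(k)\le L\Lper+O(k).
\]
By \eqref{ball} and \eqref{persum}, these points contribute at most $C\e^{L(\Lambda^*+C/\kappa)}$, with $C$ independent of $\kappa$.

\paragraph{Points with $i+j<\kappa$.}
Fix the pair $(n,m)$, which takes at most $CL^2$ values. For $0\le l<k$, count the integers congruent to $l$ modulo $k$ in $[0,n)$ and in $[-m,0)$. The two counts form the vector
\[
v(l)=\big(i+\mathbf 1_{\{l<n'\}},\ j+\mathbf 1_{\{l\ge k-m'\}}\big).
\]
It takes its values in a triangle $\Delta$ with corner $(i,j)$, where $\iota=0$ if $n'+m'\le k$ and $\iota=1$ otherwise. Its level sets $I_v$, $v\in\Delta$, are intervals, possibly empty, which depend only on $k,n,m$.

Only finitely many triangles occur. For each of them, fix $t$ satisfying the constraints in \eqref{LD} with $t_1+t_2\le\Lambda^*+\varepsilon$. By periodicity,
\begin{align*}
S_k\varphi(p)+S_{[-m,n)}\varphi(p)
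&=\sum_{v\in\Delta}S_{I_v}\psi_{v,t}(p)+t_1S_{[0,n)}u(p)+t_2S_{[-m,0)}s(p)\\
&=\sum_{v\in\Delta}S_{I_v}\psi_{v,t}(p)+(t_1+t_2)L+O(1).
\end{align*}
Choose $\omega\in\pi^{-1}p$. The three words $\omega_{I_v}$ determine $p$. Since $P(\psi_{v,t})\le0$, the Gibbs property gives $\exp S_{I_v}\psi_{v,t}(p)\le C\nu_{\psi_{v,t}}([\omega_{I_v}])$. Each of these three probability measures has total mass one. So, by \eqref{ball}, the points with the given $(n,m)$ contribute at most $C_{\kappa,\varepsilon}\e^{(\Lambda^*+\varepsilon)L}$.

All bounds are uniform in $k$. Letting $r\to0$, and then $\kappa\to\infty$ and $\varepsilon\to0$, we get $\overline\Lambda\le\Lambda^*$.

\subsubsection{The hyperbolic case: lower bound}

For each $\eta$, there are sets $\cW_l(\eta)$ of words of length $l$ such that $\log\#\cW_l(\eta)\ge l\,h(\eta)-o(l)$ and
\[
S_lf\circ\pi=l\,\eta(f)+o(l)\qquad(f=\varphi,u,s),
\]
uniformly on their cylinders. Indeed, lift $\eta$ to $\Sigma$. If the lift is ergodic, this follows from the theorems of Birkhoff and Shannon--McMillan--Breiman and from the Bowen property. The general case follows by a diagonal argument, since an invariant measure on a mixing subshift of finite type is a weak limit of ergodic measures whose entropies converge to its own \cite{EKW}.

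Fix $\Delta$ and an admissible $\xi$, and write $\xi_v=c_v\eta_v$. Choose words $w_1,w_2,w_3$ in the sets $\cW_{\lfloor c_vL\rfloor}(\eta_v)$ for $v=(i+1,j)$, $(i+\iota,j+\iota)$, $(i,j+1)$ respectively; a word is empty if $c_v=0$. Join them cyclically, in this order, by connecting words of fixed length. We obtain a periodic sequence whose period $k$ does not depend on the choice of the words, and its image is a point $p\in\Fix T^k$. As the fibres of $\pi$ are bounded, there are at least $\exp(L\sum_vh(\xi_v)-o(L))$ distinct such points.

Put $n=ik+|w_1|+\iota|w_2|$ and $m=jk+|w_3|+\iota|w_2|$. For $f=\varphi,u,s$ we have, uniformly in $p$,
\begin{gather*}
S_kf(p)=L\sum_v\xi_v(f)+o(L),\\
S_{[0,n)}f(p)=L\sum_vv_1\xi_v(f)+o(L),\qquad
S_{[-m,0)}f(p)=L\sum_vv_2\xi_v(f)+o(L).
\end{gather*}
Taking $f=u$ and $f=s$, admissibility gives $n_r(p)=n+o(L)$ and $m_r(p)=m+o(L)$. Taking $f=\varphi$ and using \eqref{ball}, we get
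\[
\e^{S_k\varphi(p)}\mu(B(p,r))=\exp\Big(L\sum_v(1+v_1+v_2)\xi_v(\varphi)+o(L)\Big).
\]
Summing over $p$ gives $Z(r)\ge\e^{L\Phi(\xi)-o(L)}$. By Proposition \ref{prop:dual}, $\Lambda$ exists and equals $\Lambda^*$. Theorem \ref{th:conf} is proved.

\subsubsection{The equality case}

The inequalities in Theorem \ref{th:plateau}(ii) have been proved above. A common maximizer exists if and only if $\Lper=\gamma^+$, and in that case $\Lambda=\gamma^+$.

Suppose that $\Lambda=\gamma^+>\Lper$. By Proposition \ref{prop:dual}, the supremum $\Lambda^*$ is then attained by some triangle and some admissible $\xi$. Thus
\[
0=\Phi(\xi)-\gamma^+=\sum_v\Big[\big(h(\xi_v)+\xi_v(\varphi)\big)+v_1\xi_v(\varphi-\gamma^uu)+v_2\xi_v(\varphi-\gamma^ss)\Big].
\]
All terms are nonpositive, so they all vanish. The first terms show that each $\xi_v$ is a multiple of $\mu$. Since $U_1=U_2=1$, the other terms show that $\mu$ maximizes both ratios. This contradicts $\Lper<\gamma^+$. \qed

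\subsection{Proof of Theorem \ref{th:LD}}

By \eqref{tail} and \eqref{ab}, $\mu(\tau_r>r^{-b-1})$ decays faster than any power of $r$. So the variables $X_r=L^{-1}\log\tau_r\ge0$ are exponentially tight. By \cite[Lemma 1.2.18 and Theorem 4.1.11]{DZ}, it suffices to show the following for each $\alpha\ge0$: the lower and upper limits of $L^{-1}\log\mu(|X_r-\alpha|<\varepsilon)$ both tend to $-J(\alpha)$ as $\varepsilon\to0$.

\paragraph{The point $\alpha=0$.}
By \eqref{early} and a union bound,
\[
D^{-2}Q(r/4)\le\mu(X_r<\varepsilon)\le\e^{\varepsilon L}Q(r).
\]
Now apply Proposition \ref{prop:per}.

\paragraph{Upper bound for $\alpha>0$.}
Let $\varepsilon<\alpha$ and $q\ge-1$. For small $r$, the event $|X_r-\alpha|<\varepsilon$ implies $\tau_r\ge\ell$. By Markov's inequality and \eqref{dom} or \eqref{late},
\[
\mu(|X_r-\alpha|<\varepsilon)\le\e^{-q\alpha L+|q|\varepsilon L}\int_{\{\tau_r\ge\ell\}}\tau_r^q\dd\mu
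\le\e^{L(\cM(q)-q\alpha+|q|\varepsilon)+o(L)}.
\]
Let $\varepsilon\to0$ and optimize over $q$.

\paragraph{Lower bound for $\alpha>0$.}
Let $\cM^*$ be the Legendre transform of $\cM$, and let $\alpha'=\max\{\alpha,\cM'(-1)\}$. By convexity,
\[
J(\alpha)=\cM^*(\alpha')+\alpha'-\alpha,
\]
and we may assume that this is finite. Fix $0<\varepsilon<\alpha/4$. Since $\cM$ is differentiable, the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ} shows that the set
\[
A=\big\{x:\ r^{\alpha'+\varepsilon}<\mu(B(x,r))<r^{\alpha'-\varepsilon}\big\}
\]
has measure at least $\e^{-L\cM^*(\alpha')-o(L)}$.

Let $\cS$ be a maximal $r$-separated subset of $A$. For $z\in\cS$, let $B_z$ be the ball given by Lemma \ref{lem:late} for the radius $2r$. Put $t=\lceil r^{-\alpha+2\varepsilon}\rceil$. As $\mu$ is doubling, we have, for small $r$ and all $x\in B_z$,
\[
\frac1{2\mu(B_z)}\ge\frac{L^{-C}}{\mu(B(z,r))}\ge t,\qquad
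\mu(B(x,r/2))\ge L^{-C}\mu(B(z,r))\ge r^{\alpha'+2\varepsilon}.
\]
The balls $B_z$ cover $A$, and each point lies in at most $L^C$ of them. Hence the set
\[
A'=\big\{x:\ \tau_{2r}(x)>t,\ \mu(B(x,r/2))\ge r^{\alpha'+2\varepsilon}\big\}
\]
satisfies $\mu(A')\ge L^{-C}\mu(A)$.

Let $F$ be a cylinder on $[-N,t+N]$ whose image contains a point $z\in A'$. Every $x\in\pi F$ satisfies $d_{[0,t]}(x,z)<r/4$, so $\tau_r(x)>t$. By \eqref{cond} with $j=t$,
\[
\nu\big(F\cap\{t<\tau_r\circ\pi\le t(1+\ell)\}\big)\ge\nu(F)\big(1-\e^{-tr^{\alpha'+2\varepsilon}/D}\big)\ge\frac{\nu(F)\,r^{\alpha'-\alpha+4\varepsilon}}{2D}.
\]
These cylinders are disjoint and cover $\pi^{-1}A'$. Summing over them gives
\[
\mu(|X_r-\alpha|<3\varepsilon)\ge\e^{-L(J(\alpha)+4\varepsilon)-o(L)}.
\]
This completes the proof. \qed

\subsection{Proof of Proposition \ref{prop:per}}\label{sec:per}

Write $B_k=B_{[0,k]}$ and $\varepsilon=\varepsilon_0/3$. We take $r$ so small that $4Kr\le\varepsilon$ and that shadowing applies with $\delta=2r$.

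\paragraph{Closing.}
We claim that
\begin{equation}\label{closing}
\bigsqcup_{p\in\Fix T^k}B_k(p,r/2)\subset E_k(r)\subset\bigcup_{p\in\Fix T^k}B_k(p,2Kr).
\end{equation}
The first inclusion is the triangle inequality, and the union is disjoint by expansivity. If $x\in E_k(r)$, the sequence $(T^{\,i\bmod k}x)_{i\in\TT}$ is shadowed within $Kr$ by the orbit of some point $p$. The orbit of $T^kp$ shadows the same sequence, so $T^kp=p$. Also $d(T^kx,T^kp)\le d(T^kx,x)+d(x,p)<2Kr$. Hence $x\in B_k(p,2Kr)$.

It now suffices to prove that, uniformly in $k$ and $p\in\Fix T^k$,
\begin{align}
\e^{S_k\varphi(p)}\mu(B(p,r))&\le C\mu(B_k(p,3Kr)),\label{ins}\\
\mu(B_k(p,r))&\le C\e^{S_k\varphi(p)}\mu(B(p,4Kr)).\label{del}
\end{align}

\paragraph{Inserting and deleting a period.}
For $x\in X$, define $(\hat x_i)_{i\in\TT}$ by
\[
\hat x_i=\begin{cases}T^ix&\text{if }i<0,\\ T^ip&\text{if }0\le i<k,\\ T^{i-k}x&\text{if }i\ge k.\end{cases}
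\]
Write $x\sim y$ if $d(T^iy,\hat x_i)\le2Kr$ for all $i\in\TT$.

If $x\in B(p,r)$, then $\hat x$ has jumps smaller than $r$. By shadowing, $x\sim y$ for some $y\in B_k(p,2Kr)$.

If $y\in B_k(p,r)$, delete the terms of index $0,\dots,k-1$ from its orbit. The remaining sequence has jumps smaller than $2r$. By shadowing, $x\sim y$ for some $x\in B(p,3Kr)$.

\paragraph{Comparing measures.}
By expansivity and compactness, there is $n=n(r)$ such that, with $I=[-n,n]\cap\TT$ and $I'=[-n,n+k]\cap\TT$,
\begin{equation}\label{small}
B_I(x,\varepsilon)\subset B(x,r),\qquad B_{I'}(y,\varepsilon)\subset B_k(y,r)\qquad\text{for all }x,y.
\end{equation}
If $x\sim y$ and $x'\sim y'$, then
\begin{gather}
|d_I(x,x')-d_{I'}(y,y')|\le4Kr\le\varepsilon,\label{iso}\\
S_{I'}\varphi(y)=S_I\varphi(x)+S_k\varphi(p)+O(1).\label{sums}
\end{gather}
The second relation is the Bowen property applied to at most three orbit segments, so its error does not depend on $n$, $k$ or $r$.

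Let $\cS$ be a maximal $3\varepsilon$-separated subset of $B(p,r)$ for $d_I$. By \eqref{gibbs}, $\mu(B(p,r))\le C\sum_{x\in\cS}\e^{S_I\varphi(x)}$. For each $x\in\cS$, choose $y_x\in B_k(p,2Kr)$ with $x\sim y_x$. By \eqref{iso} the balls $B_{I'}(y_x,\varepsilon)$ are disjoint, and by \eqref{small} they lie in $B_k(p,3Kr)$. So \eqref{gibbs} and \eqref{sums} give
\[
\mu(B_k(p,3Kr))\ge c\sum_{x\in\cS}\e^{S_{I'}\varphi(y_x)}\ge c\,\e^{S_k\varphi(p)}\mu(B(p,r)).
\]
This is \eqref{ins}.

For \eqref{del}, let $\cS'$ be a maximal $3\varepsilon$-separated subset of $B_k(p,r)$ for $d_{I'}$. For $y\in\cS'$, choose $x_y\in B(p,3Kr)$ with $x_y\sim y$. The balls $B_I(x_y,\varepsilon)$ are disjoint and lie in $B(p,4Kr)$. Hence
\[
\mu(B_k(p,r))\le C\sum_{y\in\cS'}\e^{S_{I'}\varphi(y)}\le C\e^{S_k\varphi(p)}\mu(B(p,4Kr)).
\]
Combining \eqref{closing}, \eqref{ins} and \eqref{del} proves the proposition. \qed

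\appendix
\section{Proof of estimate \eqref{ball}}

For a subshift, \eqref{ball} is \eqref{gibbs}. Otherwise, let $z\in X$ lie on the local unstable manifold of $x$ (in case (E), $z$ is any point near $x$), and suppose that $d_{[0,n]}(x,z)\le\varepsilon_0$. Put $d_i=d(T^ix,T^iz)$. Conformality and the H\"older continuity of $DT$ give
\[
d_{i+1}=d_i\,\|D_{T^ix}T|_{E^u}\|\,\big(1+O(d_i^{\,\beta})\big)\quad\text{for some }\beta>0.
\]
The $d_i$ decrease geometrically as $i$ decreases from $n$. Therefore
\begin{equation}\label{dist}
d(T^nx,T^nz)\asymp\e^{S_nu(x)}d(x,z).
\end{equation}
The same holds along stable manifolds, with $T^{-1}$ and $s$.

Let $n=n_r(x)$, $m=m_r(x)$ and $I=[-m,n]$. We claim that, for a fixed small $\varepsilon$ and a large $C_0$,
\begin{equation}\label{incl}
B(x,r/C_0)\subset B_I(x,\varepsilon)\subset B(x,C_0r).
\end{equation}
For $y$ near $x$, let $z\in X$ be the intersection of the local unstable manifold of $x$ with the local stable manifold of $y$. In case (E), take $z=y$. By uniform transversality, $d(x,z)+d(z,y)\le Cd(x,y)$.

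Suppose that $d(x,y)<r/C_0$. By \eqref{dist} and induction on $i$, we have $d(T^ix,T^iz)\le C/C_0$ for $0\le i\le n$. Also $d(T^iz,T^iy)\le Cr/C_0$ for $i\ge0$. So $d_{[0,n]}(x,y)<\varepsilon$ if $C_0$ is large. Negative times are symmetric.

Suppose now that $y\in B_I(x,\varepsilon)$. Then $d_{[0,n]}(x,z)$ and $d_{[-m,0]}(z,y)$ are at most $C\varepsilon\le\varepsilon_0$. By \eqref{dist}, its stable version and the Bowen property of $s$, both $d(x,z)$ and $d(z,y)$ are at most $Cr$. This proves \eqref{incl}.

Multiplying $r$ by a constant changes $n_r(x)$ and $m_r(x)$ by bounded amounts. So \eqref{ball} follows from \eqref{incl} and \eqref{gibbs}. \qed

\end{document}
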